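\documentclass[12pt,reqno,twoside]{amsart}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\plan}{\mathcal{S}}
\newcommand{\NWD}{\mathrm{NWD}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cat}{{}^\frown}

\begin{document}
\title[Tukey Types of $\sigma$-Ideals]{The Tukey Types of $\sigma$-Ideals of Compact Sets, and the Nonexistence of a Largest Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Tukey reduction between directed orders is a map which sends unbounded sets to unbounded sets. The directed orders of analysis fall mostly into two classes, the analytic P-ideals and the analytic $\sigma$-ideals of compact sets. The first class is known to have a largest member. We show that the second does not. Indeed, no Polish semilattice lies above every analytic $\sigma$-ideal, so there is no largest analytic basic order either. Our ideals are built from well-founded trees, by a coding that resembles one Igusa used to study generic reducibility. We also use them to embed $\mathcal P(\omega)/\mathrm{Fin}$ into the Tukey types of analytic $\sigma$-ideals, and we show that these types have a cofinal chain of length $\omega_1$.
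\end{abstract}

\maketitle

\section{Introduction}

Tukey \cite{Tuk} introduced his ordering in order to compare the index sets of nets. It has become the usual way to compare the cofinal structure of directed orders, and, following Fremlin \cite{Fre}, it has been applied extensively to the ideals of small sets that appear in analysis. One of the first things to ask about a class of such ideals is whether it has a most complicated member.

We use the standard definitions, as in \cite{ST}.

\begin{defn}
Let $P$ and $Q$ be directed partial orders. A map $g:P\to Q$ is \emph{Tukey} if the preimage of every bounded set is bounded, where ``bounded'' means bounded above. If there is such a map, we write $P\leq_TQ$. The equivalence classes of $\leq_T$ are the \emph{Tukey types}.
\end{defn}

Throughout, $\leq_T$ refers to Tukey and not to Turing. A directed order has the same type as each of its cofinal subsets, and every factor of a product reduces to the product.

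For a Polish space $X$, let $\K(X)$ be the Polish space of compact subsets of $X$, with the Vietoris topology. It is compact if $X$ is. Union is continuous, inclusion is closed, and if $K_n\to K$, then $K\cup\bigcup_nK_n$ is compact. These facts, and the other descriptive set theory that we use without comment, can be found in \cite{Kec}.

\begin{defn}
An \emph{ideal} on $X$ is a nonempty subset of $\K(X)$ closed under compact subsets and finite unions, ordered by inclusion. It is a \emph{$\sigma$-ideal} if it contains every compact set which is a countable union of its members. An \emph{analytic $\sigma$-ideal} is a $\sigma$-ideal on a nonempty compact metrizable space $X$ which is an analytic subset of $\K(X)$.
\end{defn}

\begin{thm}\label{gdelta}
Let $X$ be compact metrizable. An ideal on $X$ is an analytic $\sigma$-ideal if and only if it is a $G_\delta$ subset of $\K(X)$.
\end{thm}

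The forward direction is due to Kechris, Louveau and Woodin \cite{KLW}, and the converse to Dougherty, Kechris and Louveau (see \cite{Kec91}).

The other well-studied class consists of the analytic P-ideals, that is, the analytic ideals of subsets of $\omega$ which are countably directed modulo finite sets. Todor\v cevi\'c \cite{Tod} showed that the summable ideal $\ell_1$ is largest among them, and Louveau and Veli\v ckovi\'c \cite{LV} embedded $\mathcal P(\omega)/\mathrm{Fin}$ into their Tukey types.

Louveau and Veli\v ckovi\'c also asked whether $\NWD$, the ideal of compact nowhere dense subsets of $2^\omega$, is the largest analytic $\sigma$-ideal. By work of Solecki \cite{Sol11}, it is largest in a subclass which contains the natural examples. However, Moore and Solecki \cite{MS} found an analytic $\sigma$-ideal strictly above $\NWD$, and M\'atrai \cite{Mat} found one which is not below $\ell_1$. These two theorems are the closest earlier work. They leave open whether some other analytic $\sigma$-ideal is largest; see Solecki's survey \cite{Sol15} for the subject and its problems. We know of no earlier answer, and of no analogue for $\sigma$-ideals of the embedding in \cite{LV}.

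We show that there is no largest analytic $\sigma$-ideal (Theorem \ref{notop} and Corollary \ref{nomax}), that the embedding does have an analogue (Theorem \ref{embedding}), and that the cofinality of the types is exactly $\omega_1$ (Theorem \ref{chain}). No definability is assumed of Tukey maps.

Our construction has a parallel in Igusa's paper \cite{Igu} on generic computation. In \cite[Section 2.2]{Igu}, a bound on a rate of convergence confines a class of oracles to a compact set, where a search must come to an end. In \cite[Section 3]{Igu}, generic reducibility is shown to be $\mathbf\Pi^1_1$-complete by charging a drop in density for each node of a tree. An oracle can afford only finitely many nodes on each level. It is therefore stopped by K\"onig's lemma if the tree is well-founded, although an infinite path lets it through. We charge for nodes in a similar way. Our currency is the size of the entries of a point of Baire space, and the finite budget comes from compactness. A tree of large rank will then do the work of an infinite path against any one opponent.

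Some of our ideas are borrowed. The use of a countable ordinal index to rule out a universal object goes back to Szlenk \cite{Szl}. The bounding of analytic families in Section 3 is in the spirit of the strongly bounded classes of Banach spaces \cite{DF}. Fusion through nonmeager sets is a standard technique, and the language of protocols comes from communication complexity.

The opponents that we can handle are the following.

\begin{defn}
A \emph{Polish semilattice} is a nonempty partial order with a Polish topology, in which any two elements have a least upper bound $x\vee y$, and $\vee$ is continuous.
\end{defn}

Any $G_\delta$ ideal on a Polish space is an example. More generally, Solecki and Todor\v cevi\'c \cite{ST} call a separable metrizable semilattice with continuous $\vee$ a \emph{basic order} if every bounded sequence has a convergent subsequence and every convergent sequence has a bounded subsequence. They show that analytic $\sigma$-ideals and analytic P-ideals (with the submeasure topology) are analytic basic orders, and that every analytic basic order is Polish. So all of these are Polish semilattices.

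We will need some freedom to change the underlying space.

\begin{obs}\label{spaces}
\
\begin{enumerate}
\item A $G_\delta$ ideal on a zero-dimensional Polish space may be regarded as an analytic $\sigma$-ideal on $2^\omega$.
\item Every analytic $\sigma$-ideal has the type of one on $2^\omega$.
\item A finite or countable product of analytic $\sigma$-ideals has the type of an analytic $\sigma$-ideal.
\end{enumerate}
\end{obs}

\begin{proof}
For (1), embed the space as a $G_\delta$ subset $Z$ of $2^\omega$. Then $\K(Z)$ is a $G_\delta$ subspace of $\K(2^\omega)$, and Theorem \ref{gdelta} applies.

For (2), let $I$ be on $X$, and let $\pi:2^\omega\to X$ be a continuous surjection. Then $I'=\{K:\pi[K]\in I\}$ is a $G_\delta$ ideal. Taking images and taking preimages under $\pi$ are Tukey maps between $I'$ and $I$.

For (3), let $I_n$ be on $X_n$, and let $X$ be the disjoint union of the $X_n$ together with a point $\infty$ that compactifies it. The compact sets $K$ with $K\cap X_n\in I_n$ for all $n$ form a $G_\delta$ ideal. Those containing $\infty$ form a cofinal copy of $\prod_nI_n$.
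\end{proof}

\section{Ideals Built from Trees}

\subsection{Introduction}

Each of our ideals will consist of the compact sets that contain no perfect set of a certain shape. The shape permits a long wait between one splitting and the next, provided that the wait is paid for by large entries.

A \emph{tree} is a nonempty subset $S$ of $\omega^{<\omega}$ closed under initial segments. If $\sigma\in S$ lies on an infinite path, let $\rk_S(\sigma)=\infty$, which we regard as larger than every ordinal. Otherwise, let $\rk_S(\sigma)$ be the supremum of $\rk_S(\tau)+1$ over the immediate successors $\tau$ of $\sigma$. The rank $\rk(S)$ is the rank of the root. Well-founded trees have countable rank, and their ranks are unbounded in $\omega_1$. If $\beta$ is an ordinal and $\rk_S(\sigma)>\beta$, then some immediate successor of $\sigma$ has rank at least $\beta$.

\begin{defn}
A \emph{plan} is a family $\plan=\langle S_k:k\in\Lambda\rangle$ of trees, where $\Lambda$ is a set of integers $\geq2$. It is \emph{well-founded} if every $S_k$ is. Its \emph{letters} are the natural numbers, together with \emph{marks} $(k,j)$ for $k\in\Lambda$ and $j<k$. Let $Z$ be the space of infinite sequences of letters, which is a copy of Baire space.

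A \emph{string} is a finite sequence $u$ of letters, and $[u]$ is the set of its extensions in $Z$. Positions are numbered from $0$. A set $E\subseteq Z$ \emph{carries} a family of strings if $E$ meets $[u]$ for every $u$ in the family.
\end{defn}

\begin{defn}\label{fork}
Let $k\in\Lambda$. A \emph{$k$-fork} at a string $u$ is a tuple of strings $v_0,\dots,v_{k-1}$, called its \emph{sides}, of a common length $\ell$, with the following properties.
\begin{itemize}
\item Each $v_j$ extends $u\cat(k,j)$.
\item There are a node $\sigma\in S_k$ and \emph{checkpoints}
$$|u|+1=\ell_0<\ell_1<\dots<\ell_{|\sigma|}=\ell$$
such that, for each $i<|\sigma|$, and for all $j<k$ with at most one exception, $v_j(\ell_i)$ is a number and $v_j(\ell_i)\geq\max(\ell_{i+1},\sigma(i))$.
\end{itemize}
We call $\sigma$ a \emph{witness} for the fork, and $\ell$ its \emph{length}.
\end{defn}

Thus, between two checkpoints, one side may do whatever it likes. All of the other sides pay for the time that it takes, and for one more step in $S_k$.

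\begin{defn}
A \emph{scheme} is a nonempty set $U$ of strings such that at every $u\in U$ there is a fork whose sides all belong to $U$. Let $J_\plan$ be the set of compact subsets of $Z$ that carry no scheme.
\end{defn}

\begin{lem}\label{sigma}
For every plan, $J_\plan$ is a $\sigma$-ideal containing all singletons.
\end{lem}

\begin{proof}
Clearly $J_\plan$ is closed under compact subsets. It contains the singletons because two sides of a fork are incomparable.

Suppose that $K=\bigcup_nK_n$ is compact, that each $K_n\in J_\plan$, and that $K$ carries a scheme $U$. Fix $u_0\in U$. Given $u_n\in U$, the proper extensions of $u_n$ in $U$ form a scheme, so one of them, $u_{n+1}$, satisfies $[u_{n+1}]\cap K_n=\emptyset$. The point $\bigcup_nu_n$ lies in no $K_n$. But it lies in $K$, since $K$ is closed and meets every $[u_n]$. This is a contradiction.
\end{proof}

Next we show that the ideal is $G_\delta$ when the plan is well-founded. For compact $K$, let $h_K(\ell)$ be the maximum of $\ell+1$ and the numbers that occur at positions $\leq\ell$ in elements of $K$. This is a nondecreasing function from $\omega$ to $\omega$, and it is the budget of $K$. We write $h_K^i$ for its $i$th iterate.

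\begin{lem}\label{finite}
If $\plan$ is well-founded, then a compact set $K$ carries only finitely many forks at any given string $u$.
\end{lem}

\begin{proof}
Only finitely many letters follow $u$ in elements of $K$, so it suffices to consider $k$-forks for a single $k$. At each checkpoint $\ell_i$ with $i<|\sigma|$, at least one side pays, so $\ell_{i+1}$ and $\sigma(i)$ are at most $h_K(\ell_i)$. By induction, both are at most $h_K^{i+1}(|u|+1)$.

The nodes of $S_k$ that obey these bounds form a finitely branching, well-founded tree. By K\"onig's lemma it is finite, so the lengths of the forks are bounded. Finally, $K$ meets $[v]$ for only finitely many $v$ of each length.
\end{proof}

\begin{lem}\label{limit}
Let $\plan$ be well-founded, let $L$ be compact, and let $U_0,U_1,\dots$ be sets of strings which all contain $u$. Suppose that at every $w\in U_n$ with $|w|\leq n$ there is a fork which is carried by $L$ and has its sides in $U_n$. Then $L$ carries a scheme containing $u$, each member of which lies in infinitely many $U_n$.
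\end{lem}

\begin{proof}
Pass to a subsequence along which membership of each string in $U_n$ is eventually constant, and let $U$ be the limit. Then $u\in U$. If $w\in U$, then for all large $n$ in the subsequence, $L$ carries a fork at $w$ with sides in $U_n$. By Lemma \ref{finite}, one fork occurs infinitely often, so its sides are in $U$. Its presence also shows that $L$ meets $[w]$.
\end{proof}

\begin{prop}\label{isgdelta}
If $\plan$ is well-founded, then $J_\plan$ is $G_\delta$ in $\K(Z)$, and hence is an analytic $\sigma$-ideal on $2^\omega$.
\end{prop}

\begin{proof}
It suffices to show that, for each $u$, the compact sets carrying a scheme that contains $u$ form a closed set. Suppose $K_n\to K$, and $K_n$ carries a scheme $U_n$ containing $u$. Apply Lemma \ref{limit} to $L=K\cup\bigcup_nK_n$. For each $w$ in the resulting scheme, the clopen set $[w]$ meets infinitely many $K_n$, and so it meets $K$.
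\end{proof}

\subsection{Escaping a Polish Semilattice}

We now work toward Theorem \ref{notop}. Given a map $g:J_\plan\to D$, we must find an unbounded family with bounded image. The family will consist of singletons. We picture the sides of our forks as players, each of whom holds a value $g(\{y\})$. By exchanging messages, the players try to get control of the join of their values. Each message will cost one checkpoint.

\begin{defn}
A \emph{protocol} for a finite set of players, with inputs in a set $D$, is a well-founded tree $\Pi$ in which every node $\tau$ that is not a leaf has all the successors $\tau\cat c$ for $c\in\omega$, and is labeled by a player and a function $q_\tau:D\to\omega$.

When each player holds an input, the protocol is run from the root. At $\tau$, the indicated player sends the \emph{message} $q_\tau(x)$, where $x$ is that player's input, and the run moves to $\tau\cat q_\tau(x)$. The leaf where the run ends is its \emph{transcript}.
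\end{defn}

The functions $q_\tau$ are arbitrary, so a message may name an element of any countable set. A protocol in which no run has more than $N$ messages may be taken to have rank at most $N$.

Call $X\subseteq[u]$ \emph{thick in $u$} if $X\cap[v]$ is nonmeager for every extension $v$ of $u$. In that case, $X\cap[v]$ is thick in $v$ for every such $v$.

\begin{obs}\label{thick}
If $X$ is thick in $u$ and $q:X\to\omega$, then there are a proper extension $v$ of $u$ and a set $X'\subseteq X$, thick in $v$, on which $q$ is constant.
\end{obs}

\begin{proof}
Some fiber $Y$ of $q$ is nonmeager. Suppose that every proper extension of $u$ had a further extension $v'$ with $Y\cap[v']$ meager. These countably many sets $[v']$ would cover a dense open subset of $[u]$, and $Y$ would be meager. So some proper extension $v$ has no such $v'$, and we let $X'=Y\cap[v]$.
\end{proof}

The next lemma is the construction behind both of our nonreducibility results. It builds a scheme level by level, and it freezes the transcript of one protocol on each level.

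\begin{lem}\label{fusion}
Let $\plan$ be a plan, let $D$ be a partial order with binary joins, and let $f:Z\to D$ be any function. Suppose that for all $n,w\geq1$ we are given $k=k(n,w)\in\Lambda$ and a protocol $\Pi(n,w)$ for $wk+1$ players, with inputs in $D$, whose rank is at most $\rk(S_k)$.

Then there are finite sets of strings $W_0=\{\emptyset\},W_1,W_2,\dots$, and sets $X_v\subseteq[v]$ and points $y_v\in X_v$ for $v\in\bigcup_nW_n$, with the following properties. Here $p_n$ denotes the join of the $f(y_v)$ for $v\in W_0\cup\dots\cup W_n$, and in (1) and (2), $n\geq1$ and $w=|W_{n-1}|$.
\begin{enumerate}
\item $W_n$ consists of the sides of one $k(n,w)$-fork at each $u\in W_{n-1}$, and $X_v\subseteq X_u$ for each side $v$ of the fork at $u$.
\item The players of $\Pi(n,w)$ are identified with the members of $W_n$ and one further player $*$. All runs in which $*$ holds $p_{n-1}$, and each $v\in W_n$ holds an element of $f[X_v]$, have the same transcript.
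\item No member of $J_\plan$ contains every $y_v$.
\end{enumerate}
\end{lem}

\begin{proof}
We keep each $X_v$ thick in $v$. Let $X_\emptyset=Z$, and choose any $y_\emptyset$.

Suppose that level $n-1$ has been built, and write $k=k(n,w)$ and $\Pi=\Pi(n,w)$. Name the players $*$ and $(u,j)$, for $u\in W_{n-1}$ and $j<k$. We walk down $\Pi$. When we are at $\tau$, we have for each $u$ a $k$-fork $(v_{u,j})_{j<k}$ at $u$ with witness $\sigma_u$, and sets $Y_{u,j}\subseteq X_u$ thick in $v_{u,j}$. We maintain two conditions:
\begin{itemize}
\item $\rk_{S_k}(\sigma_u)\geq\rk_\Pi(\tau)$ for every $u$.
\item Every run in which $*$ holds $p_{n-1}$, and each $(u,j)$ holds an element of $f[Y_{u,j}]$, passes through $\tau$.
\end{itemize}
At the root, let $\sigma_u=\emptyset$, $v_{u,j}=u\cat(k,j)$, and $Y_{u,j}=X_u\cap[v_{u,j}]$.

Suppose $\tau$ is not a leaf. If $*$ speaks at $\tau$, we move to $\tau\cat q_\tau(p_{n-1})$ and change nothing else.

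If $(u,j)$ speaks, use Observation \ref{thick} to find a proper extension $v$ of $v_{u,j}$, and a subset of $Y_{u,j}$, thick in $v$, on which $q_\tau\circ f$ has a constant value $c$. These are the new $v_{u,j}$ and $Y_{u,j}$, and we move to $\tau\cat c$. Since $\rk_{S_k}(\sigma_u)>\rk_\Pi(\tau\cat c)$, there is a $b$ with $\sigma_u\cat b\in S_k$ and $\rk_{S_k}(\sigma_u\cat b)\geq\rk_\Pi(\tau\cat c)$. This node is the new $\sigma_u$. For each $j'\neq j$, extend $v_{u,j'}$ to length $|v|$ by repeating the number $\max(|v|,b)$, and intersect $Y_{u,j'}$ with the new $[v_{u,j'}]$. We again have a $k$-fork at $u$, with one more checkpoint, and both conditions still hold.

Since $\Pi$ is well-founded, we reach a leaf. Let $W_n$ be the set of the final strings $v_{u,j}$, let the $X_v$ be the corresponding sets $Y_{u,j}$, and choose points $y_v\in X_v$. This gives (1) and (2). (The strings in $W_n$ are pairwise incomparable, so no string occurs on two levels.) For (3), note that $\bigcup_nW_n$ is a scheme, and that it is carried by any set containing every $y_v$.
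\end{proof}

For a tree $S$, write $J_S$ for the ideal given by the plan with $\Lambda=\{2\}$ and $S_2=S$.

\begin{prop}\label{escape}
For every Polish semilattice $D$ there is a countable ordinal $\rho$ such that $J_S\nleq_TD$ whenever $\rk(S)\geq\rho$.
\end{prop}

The players will describe their inputs more and more accurately until the join is nearly determined. Continuity of the join makes this conversation well-founded, and $\rho$ bounds its rank.

\begin{proof}
Fix a complete compatible metric $d$ on $D$, and a countable base of nonempty open sets. For $m,n\geq1$, define a protocol $\Pi_{m,n}$ for $m$ players as follows. Let $V^0_a=D$ for each player $a$. In round $i\geq1$, the players speak in order. Player $a$ names a basic open set $V_a^i$ which contains its input, has diameter at most $2^{-i}$, and satisfies $\overline{V_a^i}\subseteq V_a^{i-1}$. The protocol stops after the first round $i$ for which
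\begin{equation}\label{joins}
\Big\{\bigvee_a(x_a\vee x_a'\vee x_a''):x_a,x_a',x_a''\in V_a^i\text{ for each }a\Big\}
\end{equation}
has diameter at most $2^{-n}$. A node whose last message does not name a basic set obeying the diameter and closure requirements is declared a leaf. No run reaches such a node.

This tree is well-founded. Along an infinite path, the sets $V_a^i$ would shrink to a point for each $a$, by completeness. The join of $3m$ elements is continuous, so the diameter of \eqref{joins} would tend to $0$, and the protocol would have stopped. Let $\rho$ be the supremum of the ranks of the countably many protocols $\Pi_{m,n}$.

Suppose $\rk(S)\geq\rho$, and let $g:J_S\to D$ be any map. Apply Lemma \ref{fusion} with $f(y)=g(\{y\})$, $k(n,w)=2$, and $\Pi(n,w)=\Pi_{2w+1,n}$.

Fix $n\geq1$, and consider the common transcript on level $n$. The last set named by $*$ contains $p_{n-1}$, and the last set named by $v\in W_n$ contains all of $f[X_v]$. Let $v',v''\in W_{n+1}$ be the sides of the fork at $v$. Then $y_v$, $y_{v'}$ and $y_{v''}$ all lie in $X_v$. Hence both
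$$p_n=p_{n-1}\vee\bigvee_{v\in W_n}f(y_v)$$
and
$$p_{n+1}=p_{n-1}\vee\bigvee_{v\in W_n}\big(f(y_v)\vee f(y_{v'})\vee f(y_{v''})\big)$$
belong to the set \eqref{joins} for the final round. So $d(p_n,p_{n+1})\leq2^{-n}$, and the $p_n$ converge to some $p\in D$.

For each $v$, we have $f(y_v)\vee p_n=p_n$ for all large $n$, so $f(y_v)\vee p=p$ by continuity. Thus $g$ sends the family of singletons $\{y_v\}$ to a set bounded by $p$. That family is unbounded by Lemma \ref{fusion}(3), so $g$ is not Tukey.
\end{proof}

This brings us to the first of our main results.

\begin{thm}\label{notop}
For every Polish semilattice $D$, there is an analytic $\sigma$-ideal on $2^\omega$ which is not Tukey reducible to $D$.
\end{thm}

\begin{proof}
Take a well-founded tree $S$ of rank at least the ordinal $\rho$ of Proposition \ref{escape}. Then $J_S\nleq_TD$, and $J_S$ is an analytic $\sigma$-ideal by Proposition \ref{isgdelta}.
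\end{proof}

\begin{cor}\label{nomax}
Every analytic $\sigma$-ideal is strictly below another analytic $\sigma$-ideal, and every analytic basic order is strictly below another analytic basic order. In particular, neither class has a largest member.
\end{cor}

\begin{proof}
Given $D$ in either class, choose an analytic $\sigma$-ideal $J\nleq_TD$. Then $D<_TD\times J$. If $D$ is an analytic $\sigma$-ideal, apply Observation \ref{spaces}(3). If $D$ is an analytic basic order, then so is $D\times J$, directly from the definition.
\end{proof}

With $D=\NWD$ we recover the theorem of Moore and Solecki, and with $D=\ell_1$ we recover the existence statement in M\'atrai's theorem. We also obtain an equivalence of the same shape as the one in \cite[Theorem 3.1]{Igu}.

\begin{cor}
A tree $S$ is well-founded if and only if $J_S$ is Tukey reducible to some Polish semilattice.
\end{cor}

\begin{proof}
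If $S$ is well-founded, then $J_S$ is itself a Polish semilattice. Otherwise $\rk(S)=\infty$, and Proposition \ref{escape} applies to every $D$.
\end{proof}

\subsection{Structure of the Tukey types}

So far we have used long conversations among the players. If we instead count messages, and compare the count with the number of players, we can produce incomparable ideals. As usual, $A\subseteq^*B$ means that $A\setminus B$ is finite.

\begin{thm}\label{embedding}
There are analytic $\sigma$-ideals $I^A$, for $A\subseteq\omega$, such that $I^A\leq_TI^B$ if and only if $A\subseteq^*B$. In particular, there are continuum many pairwise incomparable analytic $\sigma$-ideals.
\end{thm}

The reason is a pigeonhole argument. If a fork has more sides than there are players, then some player holds two sides, and that player can bound the length of the fork without help. So a group of players needs a long conversation only about forks that are small compared with the group. Before proving the theorem, we define the ideals and make this precise.

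Let $k_e=2^{3^e}$, let $M_{-1}=0$, and let $M_e=k_e^4(M_{e-1}+3)$. For $A\subseteq\omega$, consider the plan with $\Lambda=\{k_e:e\in A\}$, in which $S_{k_e}$ consists of the strings of at most $M_e$ zeros. This tree has rank $M_e$. Write $Z^A$ for the space of this plan, and $J^A$ for its ideal.

\begin{obs}\label{monotone}
If $A\subseteq B$, then $J^A\leq_TJ^B$.
\end{obs}

\begin{proof}
The space $Z^A$ is closed in $Z^B$. A subset of $Z^A$ can carry a $k_e$-fork only if $e\in A$, because of the marks. So $J^A=\{K\in J^B:K\subseteq Z^A\}$. The inclusion map is Tukey, since the members of $J^A$ below $L\in J^B$ are bounded by $L\cap Z^A$.
\end{proof}

In the next two lemmas, strings, forks and schemes are those of the plan for a fixed set $B$. The first says that a scheme must leave a member of the ideal by a time that this member can predict.

\begin{lem}\label{leave}
For every $K\in J^B$ and $r\in\omega$, there is an $r^+\geq r$ with the following property. If $U$ is a scheme, $v\in U$, and $|v|\leq r$, then there are an extension $w\in U$ of $v$ with $|w|\leq r^+$, and a fork at $w$ with sides in $U$, which is not carried by $K$.
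\end{lem}

\begin{proof}
If $[v]$ misses $K$, we may take $w=v$. There are only finitely many other $v$ with $|v|\leq r$, so we may consider one at a time. Suppose no bound works for $v$. For each $n$, choose a scheme containing $v$ which shows that $n$ does not work, and let $U_n$ be the set of its members that extend or equal $v$. These sets satisfy the hypothesis of Lemma \ref{limit} with $L=K$. So $K$ carries a scheme, a contradiction.
\end{proof}

\begin{lem}\label{short}
Let $u$ be a string, let $m\geq1$, and let $M\in\omega$ be such that $M\geq M_e$ for every $e\in B$ with $k_e\leq m$. Then there is a protocol for $m$ players, with inputs in $J^B$, and of rank at most $m^2(M+3)$, such that the transcript of each run determines a set $E\subseteq Z^B$ with the following properties.
\begin{itemize}
\item $E$ is a finite union of sets $[v]$ with $|v|>|u|$.
\item $E$ contains each of the inputs.
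\item $E$ carries no scheme containing $u$.
\end{itemize}
\end{lem}

\begin{proof}
Let the inputs be $K_1,\dots,K_m$. Let $F_a$ be the set of strings $v$ such that $[v]$ meets $K_a$, and let $F=\bigcup_aF_a$. Write $h_a$ for $h_{K_a}$, and let $h=\max_ah_a$. To \emph{cut} a string at $\ell$ is to keep at most its first $\ell$ letters.

\vspace{5pt}
\noindent\underline{Claim:} Given $r$, the players can use $m(M+1)$ messages to find an $r'>r$ with the following property. If a fork is at a string of length at most $r$, and its sides, when cut at $r'+1$, all belong to $F$, then the fork has length at most $r'$.

\vspace{5pt}
\noindent\underline{Proof of Claim:} The players first compute $h^M(r+1)$. This takes $M$ rounds, in each of which every player $a$ reports $h_a$ of the current value. Next, each player $a$ reports the largest value of $h_a^{M_e}(r+1)$, where $e$ ranges over the finitely many indices such that a mark $(k_e,j)$ occurs at a position $\leq r$ in an element of $K_a$. (If there are none, the player reports $0$.) Let $r'$ be the maximum of these reports and $h^M(r+1)$.

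Consider a $k_e$-fork as in the claim. Its checkpoints are $\ell_0,\dots,\ell_t$, where $\ell_0\leq r+1$ and $t\leq M_e$.

Suppose $k_e\leq m$, so that $t\leq M$. If $i<t$ and $\ell_i\leq h^i(r+1)$, then $\ell_i\leq r'$, so position $\ell_i$ survives the cut. Some side pays at this position, so $\ell_{i+1}\leq h(\ell_i)\leq h^{i+1}(r+1)$. By induction, $\ell_t\leq r'$.

Suppose $k_e>m$. Then two of the cut sides lie in the same $F_a$. In particular, a mark $(k_e,j)$ occurs in $K_a$ at a position $\leq r$, so $h_a^{M_e}(r+1)\leq r'$. At each checkpoint $\ell_i$ with $i<t$, at least one of these two sides pays. The same induction, with $h_a$ in place of $h$, shows that $\ell_t\leq r'$. This proves the claim.

\vspace{5pt}
We now describe the protocol. Let $r_0=|u|$. For $a=1,\dots,m$ in turn, player $a$ sends the number $r_{a-1}^+$ that Lemma \ref{leave} gives for $K_a$ and $r_{a-1}$. The players then apply the claim to $r_{a-1}^+$, and call the result $r_a$. At the end, each player $a$ sends the finite set of strings of length $r_m+1$ in $F_a$. Let $E$ be the union of the sets $[v]$ for all of these strings. The number of messages is
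$$m\big(1+m(M+1)\big)+m\leq m^2(M+3),$$
and $E$ has the first two properties.

Suppose that $E$ carries a scheme $U$ containing $u$. Then each member of $U$, when cut at $r_m+1$ or earlier, belongs to $F$. We find strings $u=u_0\subseteq u_1\subseteq\dots\subseteq u_m$ in $U$ such that $|u_a|\leq r_a$ and, for $a\geq1$, $[u_a]\cap K_a=\emptyset$. Given $u_{a-1}$, Lemma \ref{leave} provides a fork with sides in $U$, at an extension of $u_{a-1}$ of length at most $r_{a-1}^+$, which has a side $u_a$ with $[u_a]\cap K_a=\emptyset$. By the claim, $|u_a|\leq r_a$.

Now $[u_m]$ misses every $K_a$. But $|u_m|\leq r_m$, so $u_m\in F$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
Identify $i\in\omega$ with $\{0,\dots,i-1\}$. By Observation \ref{spaces}(3), it suffices to prove the theorem for the products
$$I^A=\prod_{i\in\omega}J^{A\cup i}.$$

Suppose $A\subseteq^*B$, and fix $i_0$ with $A\subseteq B\cup i_0$. By Observation \ref{monotone}, the $i$th factor of $I^A$ reduces to the $(i+i_0)$th factor of $I^B$. Applying these reductions coordinatewise, and putting $\emptyset$ in the first $i_0$ coordinates, gives $I^A\leq_TI^B$.

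Now suppose $A\setminus B$ is infinite. Since $J^A\leq_TI^A$, it suffices to show that an arbitrary map $g:J^A\to I^B$ is not Tukey. Let $f(y)=g(\{y\})$. List as $(i_n,u_n)$, for $n\geq1$, all pairs $(i,u)$ in which $u$ is a string of the plan for $B\cup i$.

Given $n$ and $w$, choose $e\in A\setminus B$ with $e\geq i_n$ and $k_e>w$. Let $k(n,w)=k_e$, and let $m=wk_e+1$. Then $m\leq k_e^2<k_{e+1}$ and $e\notin B\cup i_n$. So every $e'\in B\cup i_n$ with $k_{e'}\leq m$ is less than $e$. We may therefore apply Lemma \ref{short} to $B\cup i_n$, $u_n$, $m$, and $M=M_{e-1}$. Let $\Pi(n,w)$ be the resulting protocol, run on the $i_n$th coordinates of inputs from $I^B$. Its rank is at most
$$k_e^4(M_{e-1}+3)=M_e=\rk(S_{k_e}).$$

So Lemma \ref{fusion} applies to the plan for $A$. Let $E_n$ be the set determined by the common transcript on level $n$. Then $E_n$ contains the $i_n$th coordinate of every $f(y_v)$. (If $v$ is on a level below $n$, then $f(y_v)\leq p_{n-1}$, which is the input of $*$. Otherwise $y_v\in X_{v'}$ for some $v'\in W_n$, so $f(y_v)$ is a permitted input for $v'$.)

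For each $i$, let $L_i=\bigcap\{E_n:i_n=i\}$. This set is closed. Since the lengths of the corresponding $u_n$ are unbounded, it meets $[v]$ for only finitely many $v$ of each length, so it is compact. It carries no scheme, because any scheme would contain some $u_n$ with $i_n=i$, and would be carried by $E_n$. Hence $\langle L_i:i\in\omega\rangle$ belongs to $I^B$, and it bounds every $f(y_v)$. By Lemma \ref{fusion}(3), $g$ is not Tukey.

The last assertion of the theorem follows by taking an almost disjoint family of size continuum.
\end{proof}

Our arguments do not decide the following questions.

\begin{question}
Does $\mathcal P(\omega)/\mathrm{Fin}$ embed into the types of the analytic $\sigma$-ideals below $\NWD$?
\end{question}

\begin{question}
Is every analytic $\sigma$-ideal Tukey reducible to $J_\plan$ for some well-founded plan $\plan$?
\end{question}

\section{Cofinality}

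In the absence of a largest ideal, we can ask how many ideals are needed to form a cofinal family. Our last result is that the number is as small as Corollary \ref{nomax} allows.

\begin{thm}\label{chain}
There are analytic $\sigma$-ideals $I_\alpha$, for $\alpha<\omega_1$, such that $I_\alpha<_TI_\beta$ whenever $\alpha<\beta$, and every analytic $\sigma$-ideal is Tukey reducible to some $I_\alpha$. No countable family of analytic $\sigma$-ideals is cofinal.
\end{thm}

The argument has three parts. First we code the ideals by the members of a coanalytic set. Next we show that any analytic set of codes can be gathered into a single ideal, by placing the coded ideals in the fibers over Baire space. Then we exhaust the codes in $\omega_1$ steps.

\begin{proof}
\textbf{Part 1}
\vspace{5pt}

Let $O_0,O_1,\dots$ be a base for $\K(2^\om egaplaceholder)$.
\end{proof}

\end{document}

The proof of Theorem 3.1 above was cut off by a typing error. The following text replaces everything from that last `\begin{proof}` onward and completes the paper.

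\begin{proof}
\textbf{Part 1}
\vspace{5pt}

Let $O_0,O_1,\dots$ be a base for $\K(2^\omega)$. For $c\in2^{\omega\times\omega}$, let
$$G_{c,n}=\bigcup\{O_m:c(n,m)=1\},\qquad G_c=\bigcap_nG_{c,n}.$$
Every $G_\delta$ subset of $\K(2^\omega)$ is some $G_c$, and for each $n$ the set $\{(c,K):K\in G_{c,n}\}$ is open.

Let $C$ be the set of $c$ for which $G_c$ is an ideal. The definition of an ideal consists of Borel conditions under universal quantifiers over compact sets, so $C$ is coanalytic. By Theorem \ref{gdelta} and Observation \ref{spaces}(2), the ideals $G_c$ with $c\in C$ are analytic $\sigma$-ideals, and they represent the types of all analytic $\sigma$-ideals.

\vspace{5pt}
\textbf{Part 2}
\vspace{5pt}

Let $A\subseteq C$ be analytic and nonempty. We find an analytic $\sigma$-ideal $J$ with $G_c\leq_TJ$ for every $c\in A$.

Fix a continuous surjection $\pi:\omega^\omega\to A$. For compact $L\subseteq\omega^\omega\times2^\omega$, let $L_z$ be its section over $z$, and define
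$$J=\{L:L_z\in G_{\pi(z)}\text{ for every }z\in\omega^\omega\}.$$
This is an ideal. For each $z$, the map $K\mapsto\{z\}\times K$ sends $G_{\pi(z)}$ into $J$. It is Tukey, because $\{z\}\times K\subseteq L$ implies $K\subseteq L_z$.

By Observation \ref{spaces}(1), it remains to show that $J$ is $G_\delta$. Let $H_n$ be the set of $L$ for which there are a point $z$ and a nonempty compact $K$ with $\{z\}\times K\subseteq L$ and $K\notin G_{\pi(z),n}$. Each $G_{\pi(z)}$ contains $\emptyset$ and is closed under compact subsets, so the complement of $J$ is $\bigcup_nH_n$.

To see that $H_n$ is closed, suppose $L_j\to L$, and that $z_j$ and $K_j$ witness $L_j\in H_n$. The points $z_j$ lie in the projection of the compact set $L\cup\bigcup_jL_j$. So, after passing to a subsequence, we have $z_j\to z$ and $K_j\to K$, where $K$ is nonempty. Then $\{z\}\times K\subseteq L$. Also $K\notin G_{\pi(z),n}$, since this is a closed condition on $(z,K)$. Thus $L\in H_n$.

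\vspace{5pt}
\textbf{Part 3}
\vspace{5pt}

Every coanalytic set is a union of $\aleph_1$ Borel sets, so write $C=\bigcup_{\alpha<\omega_1}C_\alpha$, with each $C_\alpha$ Borel and nonempty. Suppose that $I_\beta$ has been defined for all $\beta<\alpha$, and that $c_\beta\in C$ codes an ideal of the same type. Apply Part 2 to the Borel set $C_\alpha\cup\{c_\beta:\beta<\alpha\}$. By Corollary \ref{nomax}, we may choose $I_\alpha$ strictly above the resulting ideal.

The sequence is strictly increasing, and it is cofinal because every code lies in some $C_\alpha$. Finally, a countable family is bounded by a single $I_\alpha$, so $I_{\alpha+1}$ reduces to none of its members.
\end{proof}

Taken together, Part 2 and Corollary \ref{nomax} show that $C$ is not analytic, and this is the only obstacle to a largest ideal. The exceptional side in Definition \ref{fork} is what creates the obstacle. If every side had to pay at every checkpoint, no side could make the unrestricted extension that Observation \ref{thick} calls for. If no side had to pay, a compact set could carry infinitely many forks at one string, and Lemma \ref{finite} would fail. When the sides pay for one another, each compact set has a bound on its waiting times, while the rank of the conversation needed to find that bound can exceed any given countable ordinal.

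\end{document}
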